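\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\bf Z}}\def\C{{\bf C}}\def\F{{\bf F}}
\def\PSL{{\rm PSL}}\def\SL{{\rm SL}}
\def\noi{\noindent}
\def\cqfd{\hfill$\square$}
\begin{document}

\centerline{\bf Efficient presentations of the groups PSL(2,$q$).}
\vskip 36pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noi{\bf Abstract.} We show that the simple group $\PSL(2,q)$ can be defined by two generators and three relations, and is therefore efficient, for every prime power $q\equiv1$ mod $4$. For the other values of $q$ we obtain presentations with at most one relation more than the homological lower bound.
\vskip 12pt
\noi{\bf Keywords:} Efficient group, deficiency, presentations of finite simple groups.
\vskip 24pt
\noi{\bf Introduction.}
Let $G$ be a finite group with Schur multiplier $M(G)$. If $G$ has a presentation with $d$ generators and $r$ relations, then $M(G)$ can be generated by $r-d$ elements. The group is called efficient if, for some presentation, $r-d$ equals the minimal number of generators of $M(G)$.

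It is an old problem to decide whether the finite simple groups are efficient, and the groups $\PSL(2,q)$ are its most studied case. For $q\geq5$ odd, the multiplier of $\PSL(2,q)$ is cyclic and non-trivial. A presentation on two generators then needs at least three relations, and the question is whether three are enough.

For $q$ prime the answer is yes, by a theorem of Sunday [S]. Campbell and Robertson [CR] went further and presented $\SL(2,p)$ with two generators and two relations. Efficient presentations on two generators are also known for all simple groups of order less than $10^5$, see [CHRR].

For a general prime power, the published results are weaker. Todd's presentation [T] grows with the degree of the field. Campbell, Robertson and Williams [CRW] bounded the number of relations independently of $q$, and obtained $r-d\leq2$ for $q$ even. Other bounded presentations were given by Guralnick, Kantor, Kassabov and Lubotzky [GKKL1]. None of these families reaches the lower bound. The profinite analogue of the problem has a positive answer for $\SL(2,q)$ [GKKL2], but this gives no abstract presentation.

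Our first result solves the problem for all $q\equiv1$ mod $4$. It covers every even power of every odd prime, and every power of a prime $p\equiv1$ mod $4$.
\vskip 12pt
\noi{\bf Theorem A.} {\sl Let $q$ be a prime power with $q\equiv1$ mod $4$. Then $\PSL(2,q)$ has a presentation with two generators and three relations. In particular it is efficient.}
\vskip 12pt
For the remaining $q$ we do not settle the problem. We miss the lower bound by at most one relation.
\vskip 12pt
\noi{\bf Theorem B.} {\sl Let $q\geq4$ be a prime power. Then $\PSL(2,q)$ has a presentation with two generators and

1) three relations, if $q$ is even,

2) four relations, if $q\equiv3$ mod $4$.}
\vskip 12pt
It is suggested in [GKKL1] that two generators and four relations may suffice for every finite simple group. Theorems A and B confirm this for all the groups $\PSL(2,q)$. Wilson [Wi] conjectured that the universal cover of every finite simple group has two generators and two relations. This stronger statement is not proved here.

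The presentation behind Theorem A uses the involutions of the Borel subgroup. A relation of the form $y=s^g$, with $s^2=1$, implies $y^2=1$ whatever the word $g$ may be. So $g$ can carry further information, to be read once more of the group is known. We use two such relations. The first also determines the order of the torus, and the second also determines the field. The idea of making one relation do the work of two goes back at least to Neumann [N], and is essential in [CR]. The use of a trinomial to make the unipotent subgroup abelian comes from Baumslag [B], and appears in [CRW] and [GKKL1].

Section 1 provides the trinomial and studies the ring that it defines. Section 2 gives a criterion bounding the order of a group by that of $\PSL(2,q)$. The two theorems are proved in section 3, which ends with an example.
\vskip 24pt
\noi{\bf 1. Trinomials.}
\vskip 12pt
Throughout the paper $q\geq4$ is a power of a prime $p$, $\zeta$ is a generator of $\F_q^*$, and $\theta=\zeta^2$. The order of $\theta$ is denoted by $N$. Thus $N=(q-1)/2$ if $q$ is odd and $N=q-1$ if $q$ is even. In both cases $\F_q=\F_p[\theta]$ and
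$$|\PSL(2,q)|=qN(q+1).$$

\noi{\bf Definition:} {\sl A pair $(j,k)$ of non-negative integers is admissible if
$$\theta^j=1+\theta^k\qquad\hbox{and}\qquad\gcd(j,k,N)=1.$$}
Both conditions depend only on $j$ and $k$ modulo $N$.
\vskip 12pt
\noi{\bf 1.1 Lemma:} {\sl An admissible pair exists in each of the following cases:

$\bullet$ $q$ is even,

$\bullet$ $q\equiv3$ mod $4$,

$\bullet$ $q\equiv1$ mod $4$, $q$ is not prime and $q\geq49$.}
\vskip 12pt
\noi{\bf Proof:} If $q$ is even, $1+\theta$ is a power of $\theta$ and we take $k=1$.

If $q\equiv3$ mod $4$, one of $\theta-1$ and $1-\theta$ is a non-zero square $\theta^m$. In the first case we take $(j,k)=(1,m)$. In the second we take $(j,k)\equiv(-1,m-1)$ mod $N$.

Suppose now $q=4n+1$, so that $N=2n$ and $\theta^n=-1$. For a divisor $m$ of $N$, let $c_m$ be the number of $y\in\F_q$ such that $y$ and $1+y$ are both non-zero $m$-th powers. Since $-1$ is an $m$-th power, the projective curve $X^m+Z^m=Y^m$ has $m^2c_m+3m$ points over $\F_q$. For $m=2$ it is a conic, so $c_2=(q-5)/4$. In general Weil's bound [We] gives
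$$m^2c_m+3m\leq q+1+(m-1)(m-2)\sqrt q.\eqno(1)$$
We claim that
$$\sum_\ell c_{2\ell}<c_2,\eqno(2)$$
where $\ell$ runs over the primes dividing $n$. Let $\omega$ be the number of these primes.

Suppose $q\geq900$. Then $\sqrt q\geq7.5\,\omega$. This is clear for $\omega\leq4$, and for $\omega\geq5$ it follows from $q>4n\geq840\cdot11^{\omega-4}$. By (1) we have $c_m<q/m^2+\sqrt q$. The sum of $\ell^{-2}$ over all primes is less than $0.453$. Hence
$$\sum_\ell c_{2\ell}<0.114\,q+\omega\sqrt q<0.248\,q<\frac{q-5}4.$$

There remain eleven values of $q$. The second row below is the upper bound for the left side of (2) obtained from (1), each $c_{2\ell}$ being an integer.
$$\begin{array}{c|ccccccccccc}
q&49&81&121&125&169&289&361&529&625&729&841\\ \hline
\hbox{bound}&9&14&28&10&36&40&66&88&100&104&157\\
c_2&11&19&29&30&41&71&89&131&155&181&209
\end{array}$$
This proves (2). So there are integers $j,k$ with $\theta^j=1+\theta^k$ and $\gcd(j,k,n)=1$. If $(j,k)$ is not admissible, then $n$ is odd and $j$ and $k$ are even. In this case $(k+n,j+n)$ is admissible, because $-\theta^k=1-\theta^j$.\cqfd
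\vskip 12pt
\noi{\bf Notation:} For an admissible pair $(j,k)$ we set
$$R=\Z[x]/(x^N-1,\ x^j-x^k-1),$$
and we denote by $\mathfrak m$ the kernel of the surjection $R\to\F_q$ sending $x$ to $\theta$.
\vskip 12pt
The ring $R$ is usually much larger than $\F_q$. The next lemma shows that one more relation is enough to cut it down.
\vskip 12pt
\noi{\bf 1.2 Lemma:} {\sl The element $x-1$ is a unit of $R$. If $N\neq6$, the ideal $\mathfrak m$ is principal.}
\vskip 12pt
\noi{\bf Proof:} The trinomial takes the value $-1$ at $x=1$. So $R/(x-1)=0$ and $x-1$ is a unit.

Suppose that $\mathfrak m$ strictly contains a prime ideal $\mathfrak p$. The domain $R/\mathfrak p$ is a finitely generated $\Z$-module and is not a field, so it embeds in $\C$. The image $\xi$ of $x$ satisfies $\xi^N=1$ and $\xi^j=1+\xi^k$. From $|1+\xi^k|=1$ we see that $\xi^k$ has order $3$ and $\xi^j$ has order $6$. Since $\gcd(j,k,N)=1$, the order of $\xi$ is $6$. Thus $6$ divides $N$. Moreover $x^6-1\in\mathfrak p\subset\mathfrak m$, so $\theta^6=1$. Hence $N=6$.

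So, for $N\neq6$, the maximal ideal $\mathfrak m$ is also a minimal prime of the noetherian ring $R$. Therefore $R=R_1\times R_2$, where $R_1$ is local with maximal ideal $\mathfrak m_1$, and $\mathfrak m=\mathfrak m_1\times R_2$. As $p$ does not divide $N$, the ring $\F_p[x]/(x^N-1)$ is a product of fields. Its local quotient $R_1/pR_1$ is then a field. Hence $\mathfrak m_1=pR_1$, and $(p,1)$ generates $\mathfrak m$.\cqfd
\vskip 24pt
\noi{\bf 2. A bound on the order.}
\vskip 12pt
In this section we assume $N\neq6$. We fix an admissible pair $(j,k)$ and a polynomial $e\in\Z[x]$ whose class generates $\mathfrak m$.
\vskip 12pt
\noi{\bf Notation:} In a group we write $y^g=g^{-1}yg$. Given two elements $u$ and $h$, and a polynomial $a=a_0+a_1x+\dots+a_dx^d$ in $\Z[x]$, we set
$$u_i=u^{h^i},\qquad u^a=u_0^{a_0}u_1^{a_1}\cdots u_d^{a_d}.$$

The following lemma is Baumslag's argument [B].
\vskip 12pt
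\noi{\bf 2.1 Lemma:} {\sl Suppose that $h^N=1$ and $u_j=u_0u_k=u_ku_0$. Then the subgroup $U$ generated by the $u_i$ is abelian. The map $a\mapsto u^a$ induces a surjective homomorphism from the additive group of $R$ to $U$, and its kernel is an ideal.}
\vskip 12pt
\noi{\bf Proof:} Set $y_i=u_{ik}$ for $i\in\Z$. Conjugation by $h^k$ sends $y_i$ to $y_{i+1}$, and conjugation by $h^j$ sends $y_i$ to $y_iy_{i+1}$.

Suppose that $y_i$ and $y_{i'}$ commute whenever $|i-i'|\leq m$. This holds for $m=1$. Conjugating $y_0$ and $y_m$ by $h^j$, we see that $y_0y_1$ commutes with $y_my_{m+1}$. But $y_1$ commutes with $y_m$ and $y_{m+1}$, and $y_0$ commutes with $y_m$. So $y_0$ commutes with $y_{m+1}$. By induction the $y_i$ generate an abelian group.

This group is mapped into itself under conjugation by $h^j$ and by $h^k$. Since $h^N=1$ and $\gcd(j,k,N)=1$, it contains every $u_i$. So $U$ is abelian. It is a cyclic $\Z[x]$-module, $x$ acting as conjugation by $h$, and it is killed by the two polynomials defining $R$.\cqfd
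\vskip 12pt
\noi{\bf 2.2 Proposition:} {\sl Let $\Gamma$ be a group generated by elements $u,h,w$ such that
$$h^N=w^2=(wh)^2=1,\qquad u_j=u_0u_k=u_ku_0.$$
Let $U$ be as in Lemma 2.1 and set $B=U\langle h\rangle$. Suppose that:

1) $\Gamma$ is the normal closure of $u$,

2) $(u^e)^w$ belongs to $U$,

3) for every $\alpha\in\F_q^*$ there is $a\in\Z[x]$ with $a(\theta)\in\pm\alpha\langle\theta\rangle$ and $wu^aw\in BwB$.

\noi Then $|\Gamma|\leq|\PSL(2,q)|$.}
\vskip 12pt
\noi{\bf Proof:} The element $w$ inverts $h$. So the subgroup $\langle U,U^w\rangle$ is normalized by $u$, $h$ and $w$. By 1) it is equal to $\Gamma$.

By 2), $u^e$ lies in both abelian groups $U$ and $U^w$. It is therefore central in $\Gamma$. In particular it commutes with $h$, that is, $u^{(x-1)e}=1$. By Lemma 1.2, $(x-1)e$ generates $\mathfrak m$. Hence $u^a$ depends only on $a(\theta)$, and $|U|\leq q$.

The condition $wu^aw\in BwB$ is preserved when $a$ is replaced by $-a$ or by $xa$. By 3) it holds whenever $u^a\neq1$. So $wBw\subset B\cup BwB$, and $B\cup BwB$ is a subgroup. It contains the generators, and $BwB=BwU$. Thus
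$$|\Gamma|\leq|B|\,(1+|U|)\leq qN(q+1).$$
\cqfd
\vskip 24pt
\noi{\bf 3. Proof of the main theorems.}
\vskip 12pt
We regard $G=\PSL(2,q)$ as the group of linear fractional maps whose determinant is a square. It acts on the right, so that $fg$ means $f$ followed by $g$. It is generated by the translations and their conjugates under any element exchanging $0$ and $\infty$.
\vskip 12pt
\noi{\bf 3.1 Lemma:} {\sl Let $t,t',v$ be elements of a group with $t^2=t'^2=1$ and $v=t^{vt'}$. Then $v^2=1$ and $tt'=(vt')^3$. Moreover $v$ inverts $tt'$.}
\vskip 12pt
\noi{\bf Proof:} The element $v$ is conjugate to $t$, so $v^2=1$. The relation reads $v=t'vtvt'$, that is, $t=vt'vt'v$. This gives $tt'=(vt')^3$. Finally $v$ inverts $vt'$.\cqfd
\vskip 12pt
Suppose now that $q=4n+1$, that $N=2n\neq6$, and that $(j,k)$ is admissible. Choose $e$ as in section 2. The three maps
$$\bar s:z\mapsto1-z,\qquad\bar h:z\mapsto\theta z,\qquad\bar w:z\mapsto1/z$$
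belong to $G$, because $-1$ is a square. We have $\bar h^n:z\mapsto-z$, and $\bar h^n\bar s$ is the translation $z\mapsto z+1$. So $\langle\bar s,\bar h\rangle$ contains all translations, and the three maps generate $G$.

Conjugating $\bar s$ by the translation $z\mapsto z+(\zeta-1)/2$ gives $z\mapsto\zeta-z$. So we may choose a word $g$ in two letters $s,h$ such that the word $s^g$ takes the value $z\mapsto\zeta-z$ at $(\bar s,\bar h)$. We use the abbreviations
$$u=h^ns,\qquad t=s^g,\qquad t'=t\,u^e.$$
All three are words in $s$ and $h$.
\vskip 12pt
\noi{\bf 3.2 Theorem:} {\sl Under these hypotheses, $\PSL(2,q)$ is presented by the generators $s,h,w$ and the relations
\begin{align}
s^2&=1,\tag{R1}\\
s^{h^j}&=s\,h^n\,s^{h^k},\tag{R2}\\
w\,h^{N}&=s^{ws},\tag{R3}\\
w\,h^{N+1}&=t^{wht'}.\tag{R4}
\end{align}}

\noi{\bf Proof:} Let $\Gamma$ be the group so presented.

\medskip
{\it The relations hold in $G$.} Write $\sigma_\alpha$ for the map $z\mapsto\alpha-z$. Then $\sigma_\alpha^{\bar h}=\sigma_{\theta\alpha}$ and $\sigma_\alpha\sigma_0\sigma_\beta=\sigma_{\alpha+\beta}$. Since $\bar s=\sigma_1$ and $\bar h^n=\sigma_0$, relation (R2) follows from $\theta^j=1+\theta^k$.

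The involutions $\bar w$ and $\bar s$ have a product of order $3$, and $\bar h^N=1$. This gives (R1) and (R3). Conjugation by $z\mapsto\zeta z$ carries the pair $(\bar w,\bar s)$ to $(\bar w\bar h,\sigma_\zeta)$. Since $e(\theta)=0$, both $t$ and $t'$ take the value $\sigma_\zeta$, and (R4) follows. So we have a surjection $\varphi:\Gamma\to G$.

\medskip
{\it The subgroup $K=\langle h^N\rangle$ is normal in $\Gamma$, and $s$ inverts it.} The right sides of (R3) and (R4) are conjugates of $s$. So $(wh^N)^2=(wh^{N+1})^2=1$. It follows that $wh^N$ inverts $h$, and then that
$$w^2=1,\qquad h^w=h^{-1}.\eqno(3)$$
Now (R3) reads $wh^N=swsws$, that is,
$$h^N=(ws)^3.\eqno(4)$$
So $h^N$ is inverted by $s$ and by $w$. It commutes with $h$, and the claim follows.

\medskip
{\it The quotient $\Gamma/K$ is isomorphic to $G$.} In this step we work in $\Gamma/K$ and check the hypotheses of Proposition 2.2. This group is generated by $u,h,w$.

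Set $\iota=h^n$. Then $\iota^2=1$ and $u_i=\iota\,s^{h^i}$, so $\iota$ inverts every $u_i$. Multiplying (R2) on the left by $\iota$ gives $u_j=u_0u_k$. Conjugating this by $\iota$ gives $u_j^{-1}=u_0^{-1}u_k^{-1}$. Hence $u_j=u_0u_k=u_ku_0$, and $U$ is abelian by Lemma 2.1.

The coset $\iota U$ consists of elements of square $1$, and is stable under conjugation by $B=\langle s,h\rangle$. It contains $s$, hence $t$ and $t'$. Write $t'=\iota u^b$. The map $\varphi$ factors through $\Gamma/K$, and applying it shows that $b(\theta)=\zeta$.

If we kill $u$, then $s=t=\iota$, and $\iota$ is central by (3). Relations (R3) and (R4) become $w=\iota$ and $wh=\iota$. So $h=1$, and then $s=w=1$. This is condition 1).

Set $v=wh$. By Lemma 3.1, relation (R4) gives
$$u^e=(vt')^3,\eqno(5)$$
and $v$ inverts $u^e$. Since $h$ normalizes $U$, condition 2) holds.

By (4) we have $wsw=sws$, and so $wuw\in BwB$. By (5) we have $vt'v=u^et'vt'$, and so $wu^bw\in BwB$. The elements $1$ and $\zeta$ represent the two cosets of $\langle\theta\rangle$ in $\F_q^*$. This is condition 3).

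Hence $|\Gamma/K|\leq|G|$, and $\varphi$ induces an isomorphism from $\Gamma/K$ to $G$.

\medskip
{\it The subgroup $K$ is trivial.} In $G$ the maps $\sigma_0$ and $\sigma_1$ are conjugate by a translation. So in $\Gamma$ we can write $h^n=s^\gamma\kappa$, with $\gamma\in\Gamma$ and $\kappa\in K$. Since $K$ is normal and inverted by $s$, it is inverted by $s^\gamma$. Therefore
$$h^N=(s^\gamma\kappa)^2=1,$$
and $\varphi$ is an isomorphism.\cqfd
\vskip 12pt
\noi{\bf Proof of Theorem A:}
\vskip 12pt
A presentation with two generators and three relations is given in [S] for $q$ prime, and in [CHRR] for $q=9$ and $q=25$. In all other cases $q$ is not prime and $q\geq49$. Then $N\neq6$, Lemma 1.1 provides an admissible pair, and Theorem 3.2 applies.

It remains to remove one generator and one relation. Take as generators $s$, $h$ and $c=ws$. The relations (3) were deduced from (R1), (R3) and (R4) alone. Together with (R1) they give $sh^ms=c^{-1}h^{-m}c$ for all $m$. So, in the presence of these three relations, (R2) is equivalent to
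$$s=h^jc^{-1}h^{k-n}c\,h^{k-j}.\eqno(6)$$
We replace (R2) by (6) and use it to eliminate $s$. This leaves two generators $c,h$ and three relations. As $M(G)$ is non-trivial, the presentation is efficient.\cqfd
\vskip 12pt
\noi{\bf Proof of Theorem B:}
\vskip 12pt
Here $N$ is odd. Choose $(j,k)$ and $e$ by Lemmas 1.1 and 1.2, and set $m=(N+1)/2$. Let $\Gamma$ be the group with generators $u,h,w$ and the two relations
$$u_j=u_0u_k,\qquad wh=w^{h^m},\eqno(7)$$
together with
$$u^2=1,\qquad w=u^{wuu^e}\eqno(8)$$
if $q$ is even, or with
$$w^2=1,\qquad u_0u_k=u_ku_0,\qquad(wu)^3=u^e\eqno(9)$$
if $q\equiv3$ mod $4$. These relations are satisfied when $u,h,w$ are the maps $z\mapsto z+1$, $z\mapsto\theta z$ and $z\mapsto-1/z$. So $\Gamma$ maps onto $G$.

In both cases $w^2=1$ in $\Gamma$. The second relation of (7) then gives $(wh)^2=1$, and it becomes $wh=wh^{2m}$. So $h^N=1$. If $q$ is even, $u_0$, $u_k$ and their product have square $1$, so $u_0$ and $u_k$ commute in this case too. Thus $U$ is abelian.

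Killing $u$ kills $w$, and then $h$. This is condition 1) of Proposition 2.2.

If $q$ is even, apply Lemma 3.1 with $t=u$, $t'=uu^e$ and $v=w$. We find that $u^e=(wt')^3$ and that $w$ inverts $u^e$. Moreover $wu^{1+e}w\in BwB$. If $q\equiv3$ mod $4$, then $u^e=(wu)^3$ commutes with $wu$ and with $u$, hence with $w$. Moreover $wuw\in BwB$. In both cases $\F_q^*=\pm\langle\theta\rangle$, so conditions 2) and 3) hold. Hence $\Gamma\simeq G$.

Finally set $c=wu$. The relations $w^2=(wh)^2=1$ were obtained without the first relation of (7), and they give $u^{-1}h^{-j}u=c^{-1}h^jc$. So this first relation may be replaced by
$$u=h^kc^{-1}h^jc\,h^{j-k}.$$
Eliminating $u$ leaves the generators $c,h$, with three relations if $q$ is even and four if $q\equiv3$ mod $4$.\cqfd
\vskip 12pt
\noi{\bf 3.3 Remark:} For $q\equiv3$ mod $4$ the Borel subgroup has odd order, and no element of $G$ inverts the translations. The commutation of $u_0$ and $u_k$, which costs nothing in Theorem 3.2, has to be imposed in (9). We do not know whether this extra relation can be avoided for all such $q$.
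\vskip 12pt
\noi{\bf Example:} Take $q=125$, so that $n=31$ and $N=62$. Let $\theta$ be a root of $x^3+x+1$, which is irreducible over $\F_5$. Its norm is $\theta^{31}=-1$, so $\theta$ has order $62$. We have $\theta=\zeta^2$ with $\zeta=2\theta^{16}$. Since $1+\theta=-\theta^3=\theta^{34}$, the pair $(34,1)$ is admissible.

Modulo $x^{31}+1$ the trinomial becomes $-(x^3+x+1)$. Modulo $x^{31}-1$ it becomes $x^3-x-1$, whose roots in characteristic $5$ lie in $\F_{25}$ and are not $31$st roots of unity. Hence $R/5R=\F_{125}$ and we may take $e=5$. We may also take $g=u^3h^{16}$. With $u=h^{31}s$ and $t=s^{u^3h^{16}}$, Theorem 3.2 presents $\PSL(2,125)$ as
$$\langle\,s,h,w\mid s^2=1,\ \ s^{h^{34}}=sh^{31}s^h,\ \ wh^{62}=s^{ws},\ \ wh^{63}=t^{whtu^5}\,\rangle.$$
\vskip 36pt
\noi{\bf References:}

\begin{list}{}{\leftmargin 65pt \labelsep 10pt \labelwidth 55pt \itemsep 0pt}
\item[{[B]}] G. Baumslag -- {\sl A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. {\bf 35} (1972), 61--62.
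\item[{[CHRR]}] C. M. Campbell, G. Havas, C. Ramsay and E. F. Robertson -- {\sl Nice efficient presentations for all small simple groups and their covers}, LMS J. Comput. Math. {\bf 7} (2004), 266--283.
\item[{[CR]}] C. M. Campbell and E. F. Robertson -- {\sl A deficiency zero presentation for $SL(2,p)$}, Bull. London Math. Soc. {\bf 12} (1980), 17--20.
\item[{[CRW]}] C. M. Campbell, E. F. Robertson and P. D. Williams -- {\sl On presentations of $PSL(2,p^n)$}, J. Austral. Math. Soc. Ser. A {\bf 48} (1990), 333--346.
\item[{[GKKL1]}] R. M. Guralnick, W. M. Kantor, M. Kassabov and A. Lubotzky -- {\sl Presentations of finite simple groups: a computational approach}, J. Eur. Math. Soc. {\bf 13} (2011), 391--458.
\item[{[GKKL2]}] R. M. Guralnick, W. M. Kantor, M. Kassabov and A. Lubotzky -- {\sl Remarks on proficient groups}, J. Algebra {\bf 326} (2011), 169--184.
\item[{[N]}] B. H. Neumann -- {\sl On some finite groups with trivial multiplicator}, Publ. Math. Debrecen {\bf 4} (1956), 190--194.
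\item[{[S]}] J. G. Sunday -- {\sl Presentations of the groups $SL(2,m)$ and $PSL(2,m)$}, Canad. J. Math. {\bf 24} (1972), 1129--1131.
\item[{[T]}] J. A. Todd -- {\sl A second note on the linear fractional group}, J. London Math. Soc. {\bf 11} (1936), 103--107.
\item[{[We]}] A. Weil -- {\sl Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. {\bf 55} (1949), 497--508.
\item[{[Wi]}] J. S. Wilson -- {\sl Finite axiomatization of finite soluble groups}, J. London Math. Soc. {\bf 74} (2006), 566--582.
\end{list}
\end{document}
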